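\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\rd}{\mathrm d}
\newcommand{\hh}{\mathrm H}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\Mbar}{\overline{\mathrm M}}
\newcommand{\Mo}{\mathrm M^\circ}
\newcommand{\bp}{\mathbf p}
\newcommand{\Nlog}{N^{\rm log}}
\newcommand{\Nloc}{N^{\rm loc}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
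\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Flat sections and stable maps to Looijenga pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,D=D_1+\dots+D_l)$ be a Looijenga pair whose boundary components are smooth and nef. Bousseau, Brini and van Garrel proved that its genus zero log Gromov--Witten invariants of maximal tangency agree, up to an explicit factor, with the Gromov--Witten invariants of the total space of $\bigoplus_j\cO_Y(-D_j)$, and they computed both in closed form. We give a short proof of this theorem, in two steps:
\begin{enumerate}
\item the local invariants are Euler numbers of a bundle with a canonical section, whose zeros through general points are the maximally tangent curves;
\item these curves are counted by the weighted B\'ezout theorem.
\end{enumerate}
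The proof needs no degeneration formula, scattering diagram or mirror theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Looijenga pairs}

We work over $\bbC$. A \emph{nef Looijenga pair} $Y(D)$ consists of a smooth rational projective surface $Y$ and a nodal anticanonical cycle $D=D_1+\dots+D_l$ of $l\geq2$ smooth rational curves, each of which is nef. The plane with a line and a transverse conic is the first example. Bousseau, Brini and van Garrel \cite{BBvG} attached several enumerative theories to these pairs and related them to one another. The subject of this paper is their log-local theorem \cite[Theorem~1.4]{BBvG}, which identifies the log and local theories of every nef pair in genus zero, and solves both. Their further results on open, quiver and higher genus invariants are not treated here.

\subsection{Enumerative problems}

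Fix $d\in\hh_2(Y,\bbZ)$ such that $e_j\coloneqq d\cdot D_j$ is positive for all $j$, and put $e\coloneqq\sum_je_j$.

\subsubsection{Log Gromov--Witten invariants}
Let $\Mbar^{\log}$ be the moduli stack of basic genus zero stable log maps to $Y(D)$ of class $d$ \cite{AC,Chen,GS}, with markings $x_1,\dots,x_l$ and $z_1,\dots,z_{l-1}$. The marking $x_j$ has contact order $e_j$ with $D_j$, and all other contact orders are zero. The virtual dimension is $2l-2$, and
\[
\Nlog_{0,d}(Y(D))\coloneqq\int_{[\Mbar^{\log}]^{\rm vir}}\prod_{i=1}^{l-1}\ev_{z_i}^*[\mathrm{pt}]\,.
\]

\subsubsection{Local Gromov--Witten invariants}
On a space of genus zero stable maps to $Y$ of class $d$, write $\pi$ for the universal curve and $f$ for the universal map. As $D_j$ is nef and $e_j>0$, the bundle $f^*\cO_Y(-D_j)$ has no non-zero section on any fibre of $\pi$. Thus $\Ob_j\coloneqq R^1\pi_*f^*\cO_Y(-D_j)$ is locally free of rank $e_j-1$, and
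\[
\Nloc_{0,d}(Y(D))\coloneqq\int_{[\Mbar_{0,l-1}(Y,d)]^{\rm vir}}\prod_{j=1}^lc_{\rm top}(\Ob_j)\prod_{i=1}^{l-1}\ev_{z_i}^*[\mathrm{pt}]\,.
\]

\subsection{The correspondence: geometric motivation}

Consider a map $f\colon\bbP^1\to Y$ with $x_j=\infty$. The equation of $D_j$ pulls back to a polynomial $g(t)$ of degree at most $e_j$, and maximal tangency at $x_j$ is the condition $g'(t)=0$. The derivative lives in a space of dimension $e_j$. By Serre duality, this space is the dual of the fibre of $\Ob_j$, enlarged by the fibre of $\cO_Y(D_j)$ at $f(x_j)$. Dualising accounts for a sign $(-1)^{e_j-1}$, and the extra line for a factor $e_j$.

In genus zero the derivative makes sense on all nodal curves, so it defines a section of a vector bundle on the whole space of stable maps. What has to be shown is that no degenerate zero of this section passes through $l-1$ general points. This follows from one dimension count, which uses the log symplectic form of $Y(D)$.

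\subsection{The correspondence: results}

\begin{thm}[=Theorems \ref{thm:loglocal}, \ref{thm:toric} and \ref{thm:dP5}]\label{thm:main}
Let $Y(D)$ be a nef Looijenga pair, and let $d\cdot D_j>0$ for all $j$. Then
\begin{equation}\label{eq:main}
\Nloc_{0,d}(Y(D))=\Bigg(\prod_{j=1}^l\frac{(-1)^{d\cdot D_j-1}}{d\cdot D_j}\Bigg)\Nlog_{0,d}(Y(D))\,.
\end{equation}
After a deformation and interior blow-ups, which preserve the invariants, $Y(D)$ becomes one of three pairs. Their invariants are given in closed form by \eqref{eq:l4}, \eqref{eq:l3} and \eqref{eq:dP5}.
\end{thm}

Section~\ref{sec:pairs} collects what we need about nef pairs. Sections~\ref{sec:local}--\ref{sec:loglocal} prove \eqref{eq:main} for all $l$ at once, without using the classification of pairs or computing either side. Section~\ref{sec:closed} and Appendix~\ref{app:dP5} derive the closed forms. No result of \cite{BBvG} is assumed. From Gromov--Witten theory we take the construction of the virtual classes, their deformation invariance, and the divisor equation.

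\subsection{Relation to earlier work}

\subsubsection{The log-local principle}
For a smooth divisor the principle is due to van Garrel--Graber--Ruddat \cite{vGGR}, who degenerate to the normal cone. In \cite{BBvG}, the case $l=2$ of \eqref{eq:main} rests on a normal crossings degeneration and an analysis of its rigid tropical curves. The cases $l=3,4$ are obtained there by computing the log side tropically and the local side from a mirror theorem. Van Garrel--Nabijou--Schuler \cite{vGNS} reproved and extended the case $l=2$, again with the log degeneration formula. Related correspondences have recently been proved by degeneration \cite{WY} and by localisation \cite{YZZ}.

Cutting out tangency conditions inside the space of ordinary stable maps is an idea of Gathmann \cite{Ga}, who raises the contact order one step at a time and meets correction terms at each step. Our Lemma~\ref{lem:zeros}(i) is a form of his balancing criterion. The class in Proposition~\ref{prop:euler} is, up to sign, the ``evaluation local'' class of Nabijou--Ranganathan \cite{NR}, which was identified with an orbifold class in \cite{BNTY}. It differs from the log class in general \cite{NR}, so the point conditions matter. We are not aware of an earlier use of the section \eqref{eq:section} to represent it.

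\subsubsection{Enumerativity}
Bounding families of curves on a surface by adjoint forms is classical, see \cite{CH,Va}. Enumerativity of log invariants of this kind was studied by Mandel \cite{Ma}, and the triviality of the log tangent bundle along a general curve (Lemma~\ref{lem:free}) is used by Keel--Yu \cite{KY}. We prove the versions that we need.

\subsubsection{Closed forms}
The spaces of polynomials in Section~\ref{sec:closed} are based versions of those of Morrison--Plesser and Givental \cite{MP,Gi}; see \cite{LS} for a related approach to log counts on toric varieties. Two choices are borrowed from \cite[Section~3.2 and Appendix~A]{BBvG}: the quadratic form $Q$ used for $l=3$, and the toric surface used for $l=2$. Lemma~\ref{lem:AB} is a version of the formula of Abramovich--Bertram and Vakil \cite{AB,Va}.

\section{Nef Looijenga pairs}\label{sec:pairs}

\subsection{Generic pairs}

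The divisor $D$ is nef, and $D^2=2l+\sum_jD_j^2>0$. By the Hodge index theorem and adjunction, the irreducible curves disjoint from $D$ are $(-2)$-curves, and they are finite in number. The pair is \emph{generic} if there are none, or equivalently if $Y$ is a del Pezzo surface. Every Looijenga pair is deformation equivalent to a generic one \cite[Proposition~4.1]{GHK}. Deformations preserve nefness, which is the condition $D_j^2\geq0$. They also preserve $\Nloc_{0,d}$ \cite{BF} and $\Nlog_{0,d}$ \cite[Appendix~A]{MR}.

\subsection{Classification}

The next lemma is needed only for the closed forms. We write $\dP_r$ for a del Pezzo blow-up of $\bbP^2$ at $r$ points, $H$ for the class of a line, $E_i$ for exceptional classes, and $H_1,H_2$ for the rulings of $\bbF_0=\bbP^1\times\bbP^1$. As in \cite{BBvG}, a pair is labelled $Y(D_1^2,\dots,D_l^2)$. An \emph{interior blow-up} is the blow-up of a smooth point of $D$, with the strict transform as the new boundary.

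\begin{lem}\label{lem:class}
Let $Y(D)$ be a generic nef pair. Blowing up $D_j^2$ general points of each $D_j$ gives a generic nef pair of one of the following types:
\begin{enumerate}[label=\rm(\roman*)]
\item $\bbF_0(0,0,0,0)$, with $D$ the toric boundary;
\item $\dP_3(0,0,0)$, with $D_j=H-E_j$;
\item $\dP_5(0,0)$, the blow-up of $\bbF_0$ at four points, with $D_1=H_1+H_2-E_1-E_2$ and $D_2=H_1+H_2-E_3-E_4$.
\end{enumerate}
\end{lem}

\begin{proof}
A del Pezzo surface of degree at least $5$ remains del Pezzo when a point outside its lines is blown up. We therefore reach a del Pezzo surface of degree $2l$, so $l\leq4$. Each $D_j$ is now a conic, and adjacent components have different classes. In degree $8$ only $\bbF_0$ has two conic classes. In degree $6$ the conic classes are the $H-E_j$. In degree $4$ the Weyl group is transitive on conic classes, so a suitable contraction to $\bbF_0$ puts $D_1$, and hence $D_2=-K_Y-D_1$, in the stated form.
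\end{proof}

\section{Local Gromov--Witten theory}\label{sec:local}

Let $\Mbar\coloneqq\Mbar_{0,2l-1}(Y,d)$, with markings $x_1,\dots,x_l,z_1,\dots,z_{l-1}$. Its virtual dimension is $e+2l-2$. Put $L_j\coloneqq f^*\cO_Y(D_j)$, and let $s_j\in\hh^0(Y,\cO_Y(D_j))$ be an equation of $D_j$.

\subsection{A section of the dual obstruction bundle}

\begin{lem}\label{lem:connection}
Let $\pi\colon\cC\to S$ be a family of prestable curves of genus zero with a marking $x$. Every line bundle $L$ on $\cC$ has a unique relative connection $\nabla\colon L\to L\otimes\omega_\pi(x)$.
\end{lem}

\begin{proof}
A connection means an $\cO_S$-linear map satisfying the Leibniz rule for $\rd\colon\cO_{\cC}\to\Omega_\pi\to\omega_\pi(x)$. Connections exist locally and form a torsor under $\omega_\pi(x)$. On each fibre this sheaf is Serre dual to $\cO(-x)$, which has no cohomology. Hence $R\pi_*\omega_\pi(x)=0$, and the torsor has exactly one global section.
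\end{proof}

By uniqueness, $\nabla$ commutes with base change. Let $\nabla_j$ be the connection on $L_j$ with pole at $x_j$, and let $V_j\coloneqq\pi_*(L_j\otimes\omega_\pi(x_j))$. We obtain a section
\begin{equation}\label{eq:section}
\big(\nabla_1f^*s_1,\dots,\nabla_lf^*s_l\big)\in\hh^0(\Mbar,V)\,,\qquad V\coloneqq V_1\oplus\dots\oplus V_l\,.
\end{equation}

\begin{prop}\label{prop:euler}
The sheaf $V$ is locally free of rank $e$, and
\begin{equation}\label{eq:euler}
\int_{[\Mbar]^{\rm vir}}c_{\rm top}(V)\prod_{i=1}^{l-1}\ev_{z_i}^*[\mathrm{pt}]=\Bigg(\prod_{j=1}^l(-1)^{e_j-1}e_j\Bigg)\Nloc_{0,d}(Y(D))\,.
\end{equation}
\end{prop}

\begin{proof}
Serre duality gives $R^1\pi_*(L_j\otimes\omega_\pi)=0$ and $\pi_*(L_j\otimes\omega_\pi)=\Ob_j^\vee$. The residue at $x_j$ thus yields an exact sequence
\[
0\longrightarrow\Ob_j^\vee\longrightarrow V_j\longrightarrow\ev_{x_j}^*\cO_Y(D_j)\longrightarrow0\,.
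\]
So $c_{\rm top}(V_j)=(-1)^{e_j-1}c_{\rm top}(\Ob_j)\ev_{x_j}^*[D_j]$. The bundles $\Ob_j$ are compatible with forgetting markings, and the divisor equation removes each $x_j$ at the cost of a factor $e_j$.
\end{proof}

\subsection{The zero locus}

Let $Z\subset\Mbar$ be the zero substack of \eqref{eq:section}, and let $\Mo\subset Z$ be the open substack where $f^{-1}(D)$ is finite.

\begin{lem}\label{lem:zeros}
\begin{enumerate}[label=\rm(\roman*)]
\item If $[f\colon C\to Y]\in Z$, then $f^{-1}(D_j)$ is connected and contains $x_j$.
\item $\Mo$ is the stack of stable maps with $f^*D_j=e_jx_j$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the residues of $\nabla_j$ on the normalisation of $C$. They vanish away from $x_j$ and the nodes, they are opposite on the two branches of a node, and on each component they add up to minus the degree of $L_j$. If the flat section $f^*s_j$ vanishes to finite order $m$ on a branch, the residue there is $-m$.

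Suppose that a connected component $B$ of $f^{-1}(D_j)$ does not contain $x_j$. Then the residues at all points lying over $B$ add up to zero. Since $B\neq C$, there are $r\geq1$ branches of $C$ that meet $B$ without lying in it. If $m_1,\dots,m_r>0$ are the orders of $f^*s_j$ on them, the same sum of residues equals $-\deg(L_j|_B)-\sum_im_i$. This is negative because $D_j$ is nef, a contradiction. Finally, $f^{-1}(D_j)$ is non-empty because $e_j>0$.

(ii) At the points of either stack we have $f^{-1}(D_j)=\{x_j\}$, by (i). In a family of such maps, $L_j$ and $\cO(e_jx_j)$ have the same multidegree, so they are isomorphic locally on the base. The isomorphism turns $\nabla_j$ into $\rd$, by uniqueness, and turns $f^*s_j$ into a function $g$ with poles only along $x_j$. Now $\rd g=0$ if and only if $g$ has no polar part, that is, $g$ is a unit pulled back from the base. This says that $f^*D_j=e_jx_j$.
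\end{proof}

\section{Log Gromov--Witten theory}\label{sec:log}

\subsection{Log maps and flat sections}

\begin{lem}\label{lem:logflat}
The forgetful morphism $\Mbar^{\log}\to\Mbar$ factors through $Z$. It is an isomorphism over the open substack of $\Mo$ where the domain is smooth.
\end{lem}

\begin{proof}
Let $g$ be a local equation of $D_j$, so that $\epsilon=f^*(s_j/g)$ is a local frame of $L_j$. A log map lifts $f^*g$ to a section $m$ of the log structure of the curve. The log differential $\rd\log m$ is a section of $\omega_\pi$ with at most simple poles at the markings, and its residues there are the contact orders with $D_j$. It therefore lies in $\omega_\pi(x_j)$. The rule $\nabla\epsilon=-\epsilon\otimes\rd\log m$ defines a connection independent of the choice of $g$, and this is $\nabla_j$ by Lemma~\ref{lem:connection}. The identity $\rd(f^*g)=f^*g\cdot\rd\log m$ then says that $\nabla_jf^*s_j=0$.

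If the domain is smooth and does not map into $D$, the basic log structure on the base is trivial. A log map is then the same as a map with $f^*D_j=e_jx_j$, and we conclude by Lemma~\ref{lem:zeros}(ii).
\end{proof}

\subsection{Curves through general points}

For $\bp=(p_1,\dots,p_{l-1})\in Y^{l-1}$, let $Z_\bp\subset Z$ be the substack defined by $f(z_i)=p_i$.

\begin{prop}\label{prop:key}
Fix a reduced curve $\Gamma\subset Y$, possibly empty, with no component in $D$. For general $\bp$, every $[f\colon C\to Y]\in Z_\bp$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item It lies in $\Mo$, and one component $C_0$ carries all the markings.
\item Each \emph{tail}, meaning a connected component of the closure of $C\setminus C_0$, maps onto a union of $(-2)$-curves. In particular $C=C_0$ if $Y(D)$ is generic.
\item The map $f|_{C_0}$ is an immersion away from the $x_j$. It meets $\Gamma$ transversally, and only at smooth points of $\Gamma$ outside $D$.
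\end{enumerate}
\end{prop}

\begin{proof}
The locus in $Z$ where these properties fail is constructible. So it suffices to prove them for the general member of any family in $Z$ whose base $S$ is smooth and irreducible and dominates $Y^{l-1}$. After shrinking $S$ and passing to an \'etale cover, the components of the family are $\bbP^1$-bundles $\cC_v\to S$, with maps $F_v\colon\cC_v\to Y$. From now on $v$ runs over the components not mapped into $D$. We may assume that $F_v^{-1}(D)$ is a union of $k_v\geq0$ disjoint sections. Fix a general point $b\in S$, write $C_v$ for the fibre of $\cC_v$, and put $\Sigma_v\coloneqq C_v\cap f^{-1}(D)$.

Let $\Omega$ be a nowhere vanishing section of $K_Y(D)$. Contract $F_v^*\Omega$ with local log lifts of $\xi\in T_bS$, and restrict to $C_v$. The result does not depend on the lifts, so we get a linear map
\[
\theta=(\theta_v)_v\colon T_bS\longrightarrow\bigoplus_v\hh^0\big(C_v,\omega_{C_v}(\Sigma_v)\big)\,.
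\]
Two facts are immediate in local coordinates.
\begin{enumerate}[label=(\alph*)]
\item At $y\notin\Sigma_v$, the value of $\theta_v(\xi)$ is $\Omega(\rd F_v(\tilde\xi),\rd f(\,\cdot\,))$, for any lift $\tilde\xi$ of $\xi$ at $y$.
\item If $y\in\Sigma_v$ maps to a smooth point of $D$, the residue of $\theta_v(\xi)$ at $y$ is non-zero exactly when $\xi$ moves $f(y)$ along $D$ to first order.
\end{enumerate}

\emph{The rank of $\theta$ is at least $l-1$.} Each point $f(z_i)$ is outside $D$, so it lies on the image of a non-contracted component $C_{v(i)}$. Hence $\cC_{v(1)}\times_S\dots\times_S\cC_{v(l-1)}\to Y^{l-1}$ is dominant. At a general point $(y_1,\dots,y_{l-1})$ over $b$ it is a submersion, and $\rd f\neq0$ at each $y_i$. By (a), the values of the forms $\theta_{v(i)}(\xi)$ at the points $y_i$ can be prescribed arbitrarily.

\emph{The target of $\theta$ has dimension at most $l-1$.} Form a bipartite graph $G$. Its vertices are the $C_v$ with $k_v\geq1$ and the $m$ connected components of $f^{-1}(D)$, and it has one edge for each point of each $\Sigma_v$. As $C$ has genus zero, $G$ is a forest, say with $c$ connected components. Counting edges and vertices shows that the target has dimension
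\[
\sum_{k_v\geq1}(k_v-1)=m-c\,.
\]
We have $c\geq1$, and $m\leq l$ by Lemma~\ref{lem:zeros}(i).

It follows that $\theta$ is surjective, $G$ is connected and $m=l$. The connected sets $B_j\coloneqq f^{-1}(D_j)$ are thus pairwise disjoint. Since $D_j$ meets another component of $D$, the image $f(B_j)$ is a single smooth point of $D$.

As $l\geq2$, there is a component $C_0$ with $k_0\geq2$. Choose $\xi$ such that $\theta_0(\xi)$ has non-zero residue at every point of $\Sigma_0$, while $\theta_v(\xi)=0$ for $v\neq0$. By (b), $\xi$ moves $f(B_j)$ if $B_j$ meets $C_0$, and fixes it if $B_j$ meets another $C_v$. So no $B_j$ does both. Since $G$ is a tree, $C_0$ meets every $B_j$ once, and no other $C_v$ meets any. If $B_j$ were a curve, it would be contracted and would carry one marking and one attaching node, contrary to stability. Hence $B_j=\{x_j\}\subset C_0$.

The tails now map to $Y\setminus D$. A contracted tail would carry at least two of the $z_i$, which is impossible because the $p_i$ are distinct. So each tail maps onto a union of $(-2)$-curves, and it carries no $z_i$ because the $p_i$ are general. This proves (i) and (ii).

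Finally, $\omega_{C_0}(\Sigma_0)\simeq\cO(l-2)$ is globally generated and $\theta_0$ is surjective. By (a), $f|_{C_0}$ is an immersion and $F_0$ is a submersion along $C_0\setminus\Sigma_0$. By (b), each $f(x_j)$ is non-constant on $S$. Generic smoothness gives (iii).
\end{proof}

\subsection{Multiplicities}

\begin{lem}\label{lem:rigid}
Suppose that $[f]\in Z_\bp\cap\Mo$ has all its markings on one component $C_0$, and that $f$ is unramified away from the $x_j$. Then $[f]$ is a reduced isolated point of $Z_\bp$ without automorphisms.
\end{lem}

\begin{proof}
The map $f^*\Omega_Y(\log D)\to\Omega_C(\sum x_j)$ is surjective, at $x_j$ because $e_j\neq0$. The dual of its kernel is the log normal bundle $N$, and $N\simeq\omega_C(\sum x_j)$ because $K_Y+D\sim0$. By Lemma~\ref{lem:zeros}(ii), the tangent space of $Z_\bp$ is $\hh^0(C,N(-\sum z_i))$. A section of this bundle vanishes on every tail, being a differential with at most one simple pole there. It is then a section of $\omega_{C_0}(\sum x_j-\sum z_i)\simeq\cO(-1)$, so it is zero.

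An automorphism fixes at least three points of $C_0$, so it is the identity on $C_0$. As $f$ is unramified along the tails, it is the identity on $C$.
\end{proof}

\section{Log-local correspondence}\label{sec:loglocal}

\begin{thm}\label{thm:loglocal}
The identity \eqref{eq:main} holds for every nef Looijenga pair. If the pair is generic and $\bp$ is general, $\Nlog_{0,d}(Y(D))$ is the number of isomorphism classes of marked maps $f\colon\bbP^1\to Y$ of class $d$ with $f^*D_j=e_jx_j$ and $f(z_i)=p_i$.
\end{thm}

\begin{proof}
By deformation invariance we may assume that the pair is generic. By Proposition~\ref{prop:key} and Lemma~\ref{lem:rigid}, $Z_\bp$ consists of the maps in the statement, and each is a reduced point without automorphisms.

The integral in \eqref{eq:euler} is a sum of contributions from the points of $Z_\bp$. Near such a point, $Z_\bp$ is cut out of $\Mbar$ by $e+2l-2$ equations. So the dimension of the tangent space of $\Mbar$ there is at most the virtual dimension. It follows that $\Mbar$ is unobstructed at this point and that the equations are transverse. The point contributes $1$, and the integral equals $\#Z_\bp$.

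By Lemma~\ref{lem:logflat}, the substack of $\Mbar^{\log}$ cut out by the $2l-2$ equations $f(z_i)=p_i$ is isomorphic to $Z_\bp$. The same reasoning gives $\Nlog_{0,d}(Y(D))=\#Z_\bp$. Now apply Proposition~\ref{prop:euler}.
\end{proof}

\begin{rmk}
Apart from controlling the curves disjoint from $D$, nefness served only to make $L_j$ non-negative on each component of each stable map of class $d$. The latter holds for the $D$-convex classes of \cite{BBvG}. So the same proof gives \eqref{eq:main} for a $D$-convex class on any Looijenga pair with $l\geq2$ such that $Y\setminus D$ contains no complete curve.
\end{rmk}

\section{Closed-form solutions}\label{sec:closed}

\subsection{The formulas}

By Theorem~\ref{thm:loglocal}, it is enough to compute the log invariants of generic pairs. The following proposition reduces this to the three pairs of Lemma~\ref{lem:class}.

\begin{prop}[Blow-up formula]\label{prop:blowup}
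If $\varpi\colon Y'(D')\to Y(D)$ is an interior blow-up of generic nef pairs, then $\Nlog_{0,d}(Y(D))=\Nlog_{0,\varpi^*d}(Y'(D'))$.
\end{prop}

\begin{proof}
The curves counted on $Y$ avoid the centre, by Proposition~\ref{prop:key}(iii) for a curve $\Gamma$ through it. Those counted on $Y'$ avoid the exceptional curve, on which they have degree zero. So $\varpi$ identifies the two sets.
\end{proof}

On a toric surface with toric prime divisors $T_\rho$, put $d_\rho\coloneqq d\cdot T_\rho$ and
\[
\mathsf B_d\coloneqq\frac{\prod_je_j!}{\prod_\rho d_\rho!}\,,
\]
with $\mathsf B_d\coloneqq0$ if some $d_\rho$ is negative. On $\dP_3$ the $T_\rho$ are the six lines $E_i$ and $H-E_i-E_j$. There we also put $H'\coloneqq2H-E_1-E_2-E_3$, $h\coloneqq d\cdot H$ and $h'\coloneqq d\cdot H'$. The pair $\dP_3(1,1)$ has $D_1=H$ and $D_2=H'$.

\begin{thm}\label{thm:toric}
We have
\begin{align}
\Nlog_{0,d}(\bbF_0(0,0,0,0))&=e_1e_2e_3e_4\,,\label{eq:l4}\\
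\Nlog_{0,d}(\dP_3(0,0,0))&=(e_1e_2+e_1e_3+e_2e_3-hh')\,\mathsf B_d\,,\label{eq:l3}\\
\Nlog_{0,d}(\dP_3(1,1))&=\mathsf B_d\,.\label{eq:l2}
\end{align}
\end{thm}

On $\dP_5(0,0)$, let $\mu\in\{1,2\}$ and $\nu\in\{3,4\}$ index the classes
\begin{align*}
W_{13}&=H_1-E_1-E_3\,,&W_{14}&=H_2-E_1-E_4\,,\\
W_{23}&=H_2-E_2-E_3\,,&W_{24}&=H_1-E_2-E_4\,.
\end{align*}
For any class $d$, put $k_i\coloneqq d\cdot E_i$, $w_{\mu\nu}\coloneqq d\cdot W_{\mu\nu}$ and $\sigma\coloneqq\frac12\sum w_{\mu\nu}\in\bbZ$. Define
\[
\mathsf R(d)\coloneqq\frac1{((\sigma-1)!)^2\prod_{\mu,\nu}w_{\mu\nu}!}\prod_{i=1}^4\frac{(k_i+\sigma-1)!}{k_i!}
\]
if $\sigma>0$ and all $k_i,w_{\mu\nu}\geq0$, and $\mathsf R(d)\coloneqq0$ otherwise.

\begin{thm}\label{thm:dP5}
The invariants of $\dP_5(0,0)$ are given by the finite sum
\begin{equation}\label{eq:dP5}
\Nlog_{0,d}(\dP_5(0,0))=e_1e_2\sum_{m_{\mu\nu}\geq0}\mathsf R\Big(d-\sum_{\mu,\nu}m_{\mu\nu}W_{\mu\nu}\Big)\prod_{\mu,\nu}\binom{w_{\mu\nu}+2m_{\mu\nu}}{m_{\mu\nu}}\,.
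\end{equation}
\end{thm}

We prove Theorem~\ref{thm:toric} in Section~\ref{sec:prooftoric} and Theorem~\ref{thm:dP5} in Appendix~\ref{app:dP5}.

\begin{example}
Taking $d=nH$ in \eqref{eq:l2} gives $\binom{2n}n$ for the plane with a line and a conic. If $k_3=k_4=0$ in \eqref{eq:dP5}, only the term with all $m_{\mu\nu}=0$ survives. For $d_\rho\geq0$ this gives
\[
\Nlog_{0,d}(\dP_3(0,2))=e_1e_2\,\frac{(h-1)!\,(h'-1)!}{\prod_\rho d_\rho!}\,.
\]
Together with Theorem~\ref{thm:toric} and Proposition~\ref{prop:blowup}, it yields product formulas for all the pairs called quasi-tame in \cite{BBvG}.
\end{example}

\subsection{Polynomial curves}\label{sec:poly}

In this subsection $Y(D)$ is a nef pair, not necessarily generic, such that $Y$ is toric and no $D_j$ is a toric divisor.

\begin{lem}\label{lem:free}
Fix $a_1,\dots,a_l\in\bbC$ and a bound on the degree. Let $p\in Y$ be general, and let $f\colon\bbP^1\to Y$ be a map within this bound with $f(\infty)=p$ and $f^{-1}(D_j)\subset\{a_j\}$ for all $j$. Then $f^*T_Y(-\log D)$ is trivial. If the $a_j$ are distinct, then moreover each $f(a_j)$ lies in the open torus, and the divisor $f^*(\sum T_\rho)$ is reduced.
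\end{lem}

\begin{proof}
As in Proposition~\ref{prop:key}, it suffices to treat the general member of a smooth irreducible family in which the divisors $f^*D_j$ are constant and $f(\infty)$ dominates $Y$. Tangent vectors to the family are sections of $f^*T_Y(-\log D)$, and two of them span the fibre at $\infty$. The determinant of this bundle is trivial, so these two sections form a global frame. The family therefore moves $f(t)$ in all directions when $f(t)\notin D$, and along $D$ when $f(t)$ is a smooth point of $D$. For distinct $a_j$ the map avoids the nodes of $D$, and the last claims follow by generic smoothness.
\end{proof}

If some $d_\rho$ is negative, no map $\bbP^1\to Y$ of class $d$ meets the open torus. So assume that all $d_\rho\geq0$. Regard $s_j$ as a homogeneous polynomial in the Cox coordinates $X_\rho$, and let $c=(c_\rho)$ be coordinates of a general point $p$. Let $A_d$ be the space of tuples $u=(u_\rho)$ of polynomials
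\[
u_\rho(t)=c_\rho t^{d_\rho}+\text{lower order terms}\,.
\]
It is an affine space of dimension $\sum d_\rho=e$. Each $u$ defines a morphism $f_u\colon\bbP^1\to Y$ of bounded degree with $f_u(\infty)=p$.

For $a\in\bbC$ there is a class $\beta_a\in\hh_2(Y,\bbZ)$ such that, for every homogeneous polynomial $s$ with $s(c)\neq0$,
\begin{equation}\label{eq:beta}
\ord_as(u)=\ord_af_u^*(\dv s)+\beta_a\cdot\dv s\,.
\end{equation}
Indeed, the difference of the two orders is additive in $s$. It depends only on the class of $\dv s$, since a ratio of two polynomials of the same class is a rational function on $Y$. The nef divisor $D_j$ moves in a free linear system, and choosing a member that avoids $f_u(a)$ shows that $\beta_a\cdot D_j\geq0$.

We call $a$ a \emph{base point} of $u$ if $\beta_a\neq0$. Equivalently, the divisors $T_\rho$ with $u_\rho(a)=0$ have no common point. By Cox's description of maps to a smooth toric variety \cite{Cox}, the open subscheme of tuples without base points is the scheme of maps $\bbP^1\to Y$ of class $d$ sending $\infty$ to $p$.

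View $\bbA^n$ as the space of monic polynomials of degree $n$, and define
\[
\Phi\colon A_d\longrightarrow\bbA^{e_1}\times\dots\times\bbA^{e_l}\,,\qquad u\longmapsto\big(s_j(u)/s_j(c)\big)_j\,.
\]
We shall study the fibre of $\Phi$ given by the equations
\begin{equation}\label{eq:system}
s_j(u)=s_j(c)\,(t-a_j)^{e_j}\,,\qquad j=1,\dots,l\,.
\end{equation}
By \eqref{eq:beta}, a solution has $f_u^{-1}(D_j)\subset\{a_j\}$, and $\beta_a\cdot D_j=0$ for $a\neq a_j$. In particular, Lemma~\ref{lem:free} applies to $f_u$.

\begin{prop}\label{prop:bezout}
Fix distinct $a_1,\dots,a_l$, and let $p$ be general.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $\Phi$ is finite and flat of degree $\mathsf B_d$.
\item A solution of \eqref{eq:system} without base points is reduced.
\item Base points of a solution occur only at the $a_j$. The class $\beta_{a_j}$ is nef and orthogonal to $D-D_j$, so it vanishes if $(D-D_j)^2>0$.
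\end{enumerate}
\end{prop}

\begin{proof}
(i) Give weight $i$ to the $i$th coefficient below the leading one of every polynomial. Then $\Phi$ is weighted homogeneous. A point $u$ of its zero fibre solves \eqref{eq:system} with all $a_j$ replaced by $0$. By Lemma~\ref{lem:free}, the log differential of $f_u$ maps $T_{\bbP^1}(-0)\simeq\cO(1)$ to a trivial bundle, so $f_u$ is constant. As $\prod s_j/\prod X_\rho$ is a rational function on $Y$, the ratio $\prod s_j(u)/\prod u_\rho$ is constant too. Hence $u_\rho=c_\rho t^{d_\rho}$ for all $\rho$, and the zero fibre is supported at the origin. By the weighted B\'ezout theorem, $\Phi$ is finite and flat, and its degree is the product of the weights of the target divided by that of the source. This is $\mathsf B_d$.

(ii) The tangent space is $\hh^0(f_u^*T_Y(-\log D)(-\infty))=\hh^0(\cO(-1)^{\oplus2})=0$.

(iii) If $a$ is none of the $a_j$, then $\beta_a\cdot\sum T_\rho=\beta_a\cdot D=0$. So $\sum\ord_au_\rho=\ord_af_u^*(\sum T_\rho)\leq1$, and $a$ is not a base point. Since $f_u(a_j)$ lies in the torus, $\beta_{a_j}\cdot T_\rho=\ord_{a_j}u_\rho\geq0$ for all $\rho$, so $\beta_{a_j}$ is nef. Orthogonality was noted above, and the last claim is the Hodge index theorem.
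\end{proof}

\subsection{Proof of Theorem~\ref{thm:toric}}\label{sec:prooftoric}

In each case we count the maps of Theorem~\ref{thm:loglocal}.

\subsubsection{$l=2$}
Parametrise the domain so that $(x_1,x_2,z_1)=(a_1,a_2,\infty)$. The maps are then the solutions of \eqref{eq:system} without base points. On $\dP_3(1,1)$ both $D_j^2$ are positive, so Proposition~\ref{prop:bezout} gives exactly $\mathsf B_d$ of them.

\subsubsection{$l=3$}
Put $z_1=\infty$, $z_2=0$ and $p=p_1$, and let $\mathbf a=(a_1,a_2,a_3)$ vary. The solutions $(u,\mathbf a)$ of \eqref{eq:system} form a scheme $\widehat\cS$, finite and flat over $\bbC^3$, on which affine changes of $t$ act. We have $(D-D_j)^2=2$. By Proposition~\ref{prop:bezout} and constructibility, the fibre over a general $\mathbf a$ consists of $\mathsf B_d$ reduced solutions without base points. Remove the fibre over $\mathbf a=0$, divide by the scalings of $t$, and take the reduced structure. We obtain a projective surface $\cS$, possibly reducible, which is finite of degree $\mathsf B_d$ over $\bbP^2$. The invariant is the degree of the rational map
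\[
\phi\colon\cS\dashrightarrow Y\,,\qquad(u,\mathbf a)\longmapsto f_u(0)\,.
\]
Its Cox coordinates $u_\rho(0)$ are sections of $d_\rho\eta$, where $\eta$ is the pull-back of a line in $\bbP^2$. By translation invariance, none of them vanishes on a component of $\cS$.

The solutions having a base point form a translation invariant subset of $\widehat\cS$ of dimension at most $2$. Only finitely many translates of a given solution have a base point at $0$. So the set $\Xi\subset\cS$ where $0$ is a base point is finite, and $\phi$ is regular outside $\Xi$.

Pass to a resolution of $\cS$ and of $\phi$. The divisor $\dv u_\rho(0)-\phi^*T_\rho$ is supported over $\Xi$. Let $\Delta_\xi(T_\rho)$ be its part over $\xi\in\Xi$. Just as for \eqref{eq:beta}, $\Delta_\xi$ extends linearly to $\Pic Y$, and $\Delta_\xi(D_j)\geq0$. For $A\in\Pic Y$ we have
\begin{equation}\label{eq:pullback}
\phi^*A\sim(d\cdot A)\,\eta-\sum_{\xi\in\Xi}\Delta_\xi(A)\,.
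\end{equation}
Consider
\[
Q\coloneqq D_1D_2+D_1D_3+D_2D_3-HH'\in\operatorname{Sym}^2\Pic Y\,.
\]
Its degree on $Y$ is $3-2=1$. Also, $Q$ vanishes modulo any two adjacent lines. By symmetry it suffices to check this for $E_2$ and $H-E_1-E_2$, modulo which $D_1\equiv0$, $D_2\equiv H$ and $D_3\equiv H'$.

Let $\xi\in\Xi$. Some $a_j$ is non-zero at $\xi$, and then $s_j(u(0))\neq0$. The pencil $|D_j|$ is spanned by its two singular fibres, each a sum of two adjacent lines. For one of them, say $T_\rho+T_{\rho'}$, we thus have $u_\rho(0)u_{\rho'}(0)\neq0$ at $\xi$. So $\Delta_\xi(T_\rho)\leq0$ and $\Delta_\xi(T_{\rho'})\leq0$. Their sum $\Delta_\xi(D_j)$ is effective, so both are zero, and $\Delta_\xi$ annihilates $Q$.

Divisors over different points of $\Xi$ are orthogonal to each other and to $\eta$. Substituting \eqref{eq:pullback} into $Q$ therefore gives
\[
\deg\phi=\int\phi^*Q=(e_1e_2+e_1e_3+e_2e_3-hh')\,\eta^2\,,
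\]
and $\eta^2=\mathsf B_d$.

\subsubsection{$l=4$}
Put $(z_1,z_2,z_3)=(0,1,\infty)$. The coordinate of $\bbF_0$ with divisor $D_1-D_3$ pulls back to $g^{e_1}$, where $g$ is a M\"obius transformation defined up to an $e_1$th root of unity. The three point conditions leave $e_1^3$ choices of $g$, hence $e_1^2=e_1e_3$ choices of $g^{e_1}$. Likewise there are $e_2e_4$ choices for the other coordinate. For general $\bp$ the resulting points $x_j$ are distinct, and \eqref{eq:l4} follows. \qed

\appendix

\section{Proof of Theorem~\ref{thm:dP5}}\label{app:dP5}

A pair of type $\dP_5(0,0)$ is specified by two smooth transverse $(1,1)$-curves in $\bbF_0$ and two points on each. These data form an irreducible family. It contains the non-generic pair $Y_0(D)$ given by the curves $x=y$ and $xy=1$ and the points
\[
q_1=(0,0)\,,\quad q_2=(\infty,\infty)\,,\quad q_3=(0,\infty)\,,\quad q_4=(\infty,0)\,.
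\]
The surface $Y_0$ is toric. Its toric divisors are the $E_i$ and the $W_{\mu\nu}$. The latter are pairwise disjoint, and they are its only $(-2)$-curves. In Cox coordinates,
\[
s_1=X_{13}X_{23}X_3^2-X_{14}X_{24}X_4^2\,,\qquad s_2=X_{13}X_{14}X_1^2-X_{23}X_{24}X_2^2\,.
\]
In particular $e_1=\sigma+k_3+k_4$ and $e_2=\sigma+k_1+k_2$. For general $p\in Y_0$, let $n_d$ be the number of points of $Z_p$ with smooth domain. Theorem~\ref{thm:dP5} is the combination of the next two lemmas.

\begin{lem}\label{lem:nd}
We have $n_d=e_1e_2\,\mathsf R(d)$.
\end{lem}

\begin{proof}
We may assume that all $k_i,w_{\mu\nu}\geq0$. Then $n_d$ is the number of solutions of \eqref{eq:system} without base points. Where the $u_{\mu\nu}$ do not vanish, we can factor
\[
s_1(u)=g_+g_-\,,\qquad g_\pm\coloneqq u_3\sqrt{u_{13}u_{23}}\pm u_4\sqrt{u_{14}u_{24}}\,.
\]
If $\sigma=0$, the $u_{\mu\nu}$ are constants, and $g_\pm$ are polynomials of degree $k_3=k_4=e_1/2$. For a solution, both vanish at $a_1$, which is then a base point. So $n_d=0$. Assume from now on that $\sigma>0$.

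By Proposition~\ref{prop:bezout}(iii) and the Hodge index theorem, a solution $u^0$ has $\beta_{a_1}=b_1D_2$ and $\beta_{a_2}=b_2D_1$ for integers $b_j\geq0$. Thus $u^0$ arises from a solution without base points of class $d'=d-b_1D_2-b_2D_1$, by multiplying $u_3,u_4$ by $(t-a_1)^{b_1}$ and $u_1,u_2$ by $(t-a_2)^{b_2}$. Conversely, every such product is a solution. The class $d'$ has the same $w_{\mu\nu}$ as $d$, so $d'\cdot D_j=e_j-2b_j\geq\sigma>0$.

We claim that $u^0$ has multiplicity $\binom{e_1}{b_1}\binom{e_2}{b_2}$. At $a_1$ the $u^0_{\mu\nu}$ are non-zero, and $u^0_3,u^0_4$ have order exactly $b_1$. With a suitable choice of sign, $g_+$ has order $b_1$ and $g_-$ has order $e_1-b_1$ there. For $u$ near $u^0$, the Weierstrass polynomials of $g_\pm$ near $a_1$ split $s_1(u)/s_1(c)$ into monic factors of these degrees. Doing the same at $a_2$, we factor the analytic germ of $\Phi$ at $u^0$ as
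\[
A_d\xrightarrow{\ \Psi\ }\prod_{j=1,2}\big(\bbA^{b_j}\times\bbA^{e_j-b_j}\big)\longrightarrow\bbA^{e_1}\times\bbA^{e_2}\,.
\]
The second map multiplies polynomials. It has degree $\binom{e_1}{b_1}\binom{e_2}{b_2}$ and is totally ramified at $\Psi(u^0)$. On the scheme-theoretic fibre of $\Psi$ through $u^0$, the polynomial $(t-a_1)^{b_1}$ divides $g_+$ and $g_-$, hence $u_3$ and $u_4$. Similarly $(t-a_2)^{b_2}$ divides $u_1$ and $u_2$. Division embeds this fibre in the scheme of solutions for $d'$, which is reduced at the point in question by Proposition~\ref{prop:bezout}(ii). So $\Psi$ is a local isomorphism, and the claim follows.

Proposition~\ref{prop:bezout}(i) now reads
\[
\mathsf B_d=\sum_{0\leq b_j<e_j/2}\binom{e_1}{b_1}\binom{e_2}{b_2}\,n_{d-b_1D_2-b_2D_1}\,.
\]
The coefficients $\binom rb$ are those expressing $(z+z^{-1})^r$ in terms of the $z^{r-2b}+z^{2b-r}$. The inverse relation therefore has the Chebyshev coefficients $(-1)^b\frac r{r-b}\binom{r-b}b$. Inverting in $b_1$ and in $b_2$ gives
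\[
n_d=\frac{e_1e_2}{\prod w_{\mu\nu}!}\,\mathsf S(k_1,k_2)\,\mathsf S(k_3,k_4)\,,\qquad
\mathsf S(k,k')\coloneqq\sum_{b=0}^{\min(k,k')}\frac{(-1)^b(k+k'+\sigma-1-b)!}{b!\,(k-b)!\,(k'-b)!}\,.
\]
The Chu--Vandermonde identity $\sum_b(-1)^b\binom kb\binom{r-b}{k'-b}=\binom{r-k}{k'}$, with $r=k+k'+\sigma-1$, shows that
\[
\mathsf S(k,k')=\frac{(k+\sigma-1)!\,(k'+\sigma-1)!}{k!\,k'!\,(\sigma-1)!}\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:AB}
We have
\[
\Nlog_{0,d}(\dP_5(0,0))=\sum_{m_{\mu\nu}\geq0}n_{d-\sum m_{\mu\nu}W_{\mu\nu}}\prod_{\mu,\nu}\binom{w_{\mu\nu}+2m_{\mu\nu}}{m_{\mu\nu}}\,.
\]
\end{lem}

\begin{proof}
Move the $q_i$ along the two $(1,1)$-curves. This gives a family of pairs $\mathcal Y$ over a smooth pointed curve $(S,0)$, with central fibre $Y_0(D)$ and with generic pairs as its general fibres. For general $p\in\bbF_0$ the stacks $Z_p$ form a proper family $\mathcal Z\to S$. By Theorem~\ref{thm:loglocal}, its general fibre consists of $\Nlog_{0,d}(\dP_5(0,0))$ maps with smooth domain.

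Apply Proposition~\ref{prop:key} to $Y_0(D)$, with $\Gamma$ the toric boundary. A point of the central fibre of $\mathcal Z$ consists of a curve $C_0$, transverse to $\Gamma$, and of tails that each cover one $W_{\mu\nu}$. Call the point \emph{simple} if every tail has degree one. By stability each tail is then a copy of some $W_{\mu\nu}$.

Suppose that there are $m_{\mu\nu}$ such copies of $W_{\mu\nu}$. Then $C_0$ has class $d-\sum m_{\mu\nu}W_{\mu\nu}$, so it has $w_{\mu\nu}+2m_{\mu\nu}$ points over $W_{\mu\nu}$. The copies can be attached at any $m_{\mu\nu}$ of them. Thus the right hand side of the lemma is the number of simple points.

By Lemma~\ref{lem:rigid}, a simple point is a reduced point of the central fibre without automorphisms. The stack $\mathcal Z$ has dimension at least its expected dimension $1$ everywhere, so $\mathcal Z\to S$ is \'etale at such a point. It remains to show that every limit of points of the general fibres is simple.

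Let $F\colon\cC\to\mathcal Y$ be a family over a small disc that realises the limit, and let $R$ be a tail of degree $k$ over $W_{\mu\nu}$. The strict transforms of one of the rulings through the moving point $q_\mu$ form a divisor $\mathcal B\subset\mathcal Y$ with $\mathcal B|_{Y_0}=W_{\mu\nu}+E_\nu$. Note that $\mathcal B\cdot W_{\mu\nu}=-1$. Let $G$ be the connected component of the Cartier divisor $F^*\mathcal B$ that contains $R$. After shrinking the disc, $G$ meets the central fibre only along $R$. Then $\cO(G)$ has degree $-k$ on $R$, degree $1$ on $C_0$ by transversality, and degree $0$ on the other tails. Its degree on a nearby fibre is non-negative, because that fibre is irreducible and its image contains the point $p$, which is not on $\mathcal B$. Hence $1-k\geq0$.
\end{proof}

\end{document}
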